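# Exact stepwise structure of the Lyapunov spectra for quasi-one-dimensional hard disks near close packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Lyapunov steps and modes of $N$ hard disks in a narrow channel from the deterministic dynamics, for all four combinations of periodic and hard-wall boundaries. The channel has a special width, and the free length per disk is $N^{-\alpha}$ diameters. As $N\to\infty$, the inverse of the unstable tangent map converges in operator norm to an explicit semigroup. This proves, for finite-time exponents, the classification found numerically by Taniguchi and Morriss, and shows that there are no other slow Lyapunov vectors. It also gives the step heights and oscillation periods in closed form. The result holds for $1<\alpha<2$ with any of the boundaries, and for $0<\alpha<2$ with periodic ones. For the infinite-time exponents we prove the corresponding lower bound.

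## I. Introduction

The Lyapunov spectrum measures how fast small errors grow in a chaotic system. In a gas of many hard disks the smallest positive exponents are grouped into steps. Their Lyapunov vectors are waves, called Lyapunov modes [1].

Taniguchi and Morriss [2] simulated a channel along the $x$-axis with four kinds of boundaries:

- [A1] periodic in both directions;
- [A2] periodic in $x$, with hard side walls;
- [A3] hard end walls, periodic in $y$;
- [A4] hard walls in both directions.

In [A1] they found two-point steps carrying stationary transverse waves, and four-point steps carrying oscillating waves. Side walls removed the transverse steps. End walls halved the multiplicities and doubled the wavelengths and periods.

Theories of these steps have used random matrices [3] or kinetic approximations [4,5]. The closest to this paper is that of de Wijn and van Beijeren [5], who obtained a real transverse branch and a complex longitudinal branch from a molecular chaos assumption. Eckmann, Forster, Posch and Zabey [6] classified the observed modes by symmetry. Later work related their periods and exponents to other quantities through simulation and approximate closures [7,8]. We know of no published derivation of the steps from the deterministic dynamics.

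The first purpose of this paper is to give such a derivation, for all four boundaries, in a limit of high density. The main difficulty is to exclude every other slow vector, including vectors concentrated on a few disks. The second purpose is to compute the heights and periods exactly.

We use the classical picture of hard rods as freely crossing lines [9], the curvature operator of Sinai and Chernov [10], and the collision bound of Burago, Ferleger and Kononenko [11]. The rod picture is needed only over short times. In case [A1] we do not assume that it remains accurate over a period of the modes.

Section II states the result, Sec. III proves it for [A1], and Sec. IV treats the walls. Section V summarizes the classification and its limitations.

## II. Quasi-one-dimensional systems near close packing and their Lyapunov steps

Consider an even number $N$ of disks of unit mass and diameter $\sigma$. The width is $L_y=\sqrt2\,\sigma$ if $y$ is periodic, and $L_y=(1+1/\sqrt2)\sigma$ with side walls. Both widths lie in the range $\sigma<L_y<2\sigma$ of Ref. [2], and only nearest neighbors collide. The densest arrangement is a zigzag with contact normals $\mathbf n_\pm=(1,\pm1)/\sqrt2$.

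Probabilities refer to the weight $\exp[-(H+PL_x)/T]$, where $H$ is the kinetic energy and $P$ the longitudinal force. Since $L_x$ is conserved, this is a stationary mixture of Liouville measures. To leading order, $L_x$ exceeds its close-packed value by $F=2NT/P$. We set

$$F/N=\sigma N^{-\alpha},\qquad t_0=F/\sqrt{2T}. \tag{1}$$

Call a displacement field $\xi(t)\in\mathbb R^{2N}$ *admissible* if it is continuous between collisions and is reflected at collisions in the same way as the velocities. Its energy is

$$\mathcal E(\xi)=\int|\dot\xi|^2dt+\sum_c\frac{F_c(\xi)^2}{\sigma|\mathbf g\cdot\mathbf n|},\qquad F_c(\xi)=\mathbf g\times(\xi_i-\xi_j). \tag{2}$$

The sum runs over collisions of two disks $i,j$, with relative velocity $\mathbf g$ and normal $\mathbf n$.

We use the following standard facts [10].

- The position parts $\delta q$ of tangent trajectories are the critical points of $\mathcal E$. The increase of $\delta q\cdot\delta v$ over a time interval equals the energy in that interval.
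- Flat fronts launched in the distant past converge to an invariant subspace $\delta v=B\,\delta q$, with $B\ge0$. We call its trajectories *unstable fields*.
- The number $\xi\cdot B\xi$ is at most the energy of any admissible field that ends at $\xi$ and vanishes in the distant past.

Let $A_t:\delta q(0)\mapsto\delta q(t)$ be the propagator of unstable fields, with singular values $1\le a_1(t)\le\dots\le a_{2N}(t)$. The finite-time exponents are $t^{-1}\log a_m(t)$. Their limits $\lambda_m$ form the nonnegative half of the Lyapunov spectrum, in increasing order.

For functions $f=(u,w,\theta)$ on $0\le x\le1$, define

$$(J_tf)_j=\sqrt2\,(u,w)(j/N)+\theta(j/N)\,\mathbf v_j(t)/\sqrt T. \tag{3}$$

We use the $L^2$ norm for $f$, and $\|\xi\|^2=|\xi|^2/2N$. With side walls we set $w\equiv0$. The space of such $f$ is spanned by the waves

$$w=\cos(kx+\beta),\qquad (u,\theta)=\big(a\sin(kx+\beta),\ b\cos(kx+\beta)\big).$$

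If $x$ is periodic, $k=0,2\pi,4\pi,\dots$ and $\beta$ is arbitrary. With end walls, $k=0,\pi,2\pi,\dots$ and $\beta=0$.

Let $G$ multiply the $w$-wave by $k$ and act on $(a,b)$ by

$$k(\sqrt3-1)\begin{pmatrix}c&\sqrt3\\-1&\sqrt3\,c\end{pmatrix},\qquad c=\frac{3^{1/4}}{\sqrt2}\approx0.93. \tag{4}$$

This matrix has eigenvalues $ck(1\pm i)$. Let $\Lambda_1\le\Lambda_2\le\dots$ be the real parts of the eigenvalues of $G$. Let $\Pi_K$ be the projection on $k\le K$.

**Theorem.** *Let $1<\alpha<2$ in any of the four cases, or $0<\alpha<2$ in case [A1]. Fix $s>0$, $m\ge1$ and $\epsilon>0$, and let $N\to\infty$.*

*(i) For every sufficiently large fixed $K$, with probability tending to one,*

$$\big\|A_{st_0}^{-1}-J_0\,e^{-sG}\,\Pi_K\,J_{st_0}^*\big\|\le\epsilon .$$

*(ii) The singular value $a_m(st_0)$ converges in probability to the $m$-th smallest singular value of $e^{sG}$. The logarithm of this limit is $s\Lambda_m+O(1)$, uniformly in $s$.*

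*(iii) With probability tending to one, $t_0(\lambda_1+\dots+\lambda_m)\ge\Lambda_1+\dots+\Lambda_m-\epsilon$.*

By (i), the singular vectors belonging to the smallest exponents are asymptotically waves of the form (3), at both the initial and the final time.

## III. Quasi-one-dimensional systems with periodic boundary conditions

We choose units with $T=1$ and $P=\sqrt2$. Then $\sigma$ is of order $N^\alpha$, and $t_0=M$ with $M=N$. Put $s=t/M$.

Let $\tau=N^\kappa$, with $\kappa>0$ sufficiently small depending on $\alpha$. Exponents $C$ in $\tau^C$ do not depend on $\kappa$. We write $a\lesssim b$ for $a\le(\log N)^Cb$. The letter $\nu$ denotes any quantity smaller than every power of $1/\log N$.

### A. Rods, lines and typical trajectories

Let $z_j^\pm$ be the components along $\mathbf n_\pm$ of the displacement of disk $j$ from the zigzag. We regard them as two families of $M$ point rods, with gaps $\Delta_j^\pm=z_{j+1}^\pm-z_j^\pm$. The equilibrium weight is $\exp(-\sum\Delta)$, subject to

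$$(\sigma+\Delta_j^\pm)^2+(\Delta_j^\mp)^2\ge\sigma^2 .$$

For $\sigma=\infty$ the gaps are independent unit exponentials and the velocities are independent Gaussians. We call this system the *ideal gas*.

In a collision, two rods of one family meet; they are the *normal pair*. The other two rods of the same disks are the *transverse pair*. If we exchange the names of the normal pair at each collision, we obtain *lines*. A line $p$ has a position $z_p$, a velocity $v_p$, a component $\xi_p$, and a label, which is its current rank. For a normal pair $(p,q)$ and a transverse pair $(r,r')$,

$$\pm F_c(\xi)=(v_p-v_q)(\xi_r-\xi_{r'})-(v_r-v_{r'})(\xi_p-\xi_q). \tag{5}$$

A *zero mode* is a vector $\xi_p=u\pm w+\theta v_p$ with constant $u,w,\theta$, the sign being that of the family. Zero modes are exactly admissible and have $F_c=0$.

While the gaps are $\lesssim1$, the normal differs from $\mathbf n_\pm$ by $\lesssim1/\sigma$. At a collision, the positions and velocities of the four lines therefore jump by $\lesssim1/\sigma$. Their components jump by $\lesssim\sigma^{-1}$ times the largest of the four.

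**Lemma 1.** *With probability tending to one, the following hold for $|s|\le\log N$.*

*(a) All gaps and velocities are $\lesssim1$.*

*(b) Each disk has $O(\tau)$ collisions per unit time.*

*(c) $\sum_c|\mathbf g\cdot\mathbf n|^{-1}\lesssim N^2$.*

*(d) Consider a property of $\tau^C$ consecutive rods whose probability of failure in the ideal gas is smaller than every power of $1/N$. After each gap is increased by $\log^4N/\sigma$, it holds at every place and at every time in $\mathbb Z/\tau$.*

*Proof.* Given the ordinates of the disks, the horizontal clearances between neighbors are independent exponentials. A clearance closes at speed $|\mathbf g\cdot\mathbf n|/n_x$, and $n_x\ge1/\sqrt2$. The sum in (c) thus has mean $O(1)$ per pair and unit time, and Markov's inequality gives (c).

The vectors joining neighbors are independent, except that their vertical components must sum to zero modulo $L_y$. By symmetry and the Cauchy–Schwarz inequality, this sum has density at least $1/L_y$ at zero. Partial sums have bounded density. The condition therefore raises the probability of a local event by a factor at most $O(\sigma)$.

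Each vector has exponential tails about the zigzag, since $\sqrt{\sigma^2-y^2}$ is concave. Where the gaps are below $\log^2N$, the allowed region lies between $\{\Delta\ge0\}$ and $\{\Delta\ge-\log^4N/\sigma\}$. There the density of $\tau^C$ shifted gaps is at most a constant times the ideal one. Stationarity and a union bound give (d), and also (a) at times in $\mathbb Z/\tau$.

At each of these times, group together the disks joined by contacts with clearance below $\log^2N/\tau$. By the same comparison, no group has more than $k(\kappa)$ disks. The groups stay isolated for a time $1/\tau$, which extends (a) to all times.

We now use the following theorem [11]. Suppose that closed convex sets $B_1,\dots,B_k$ in Euclidean space have a common point, and that

$$\operatorname{dist}\Big(y,\bigcap_i B_i\Big)\le C\max_i\operatorname{dist}(y,B_i)\quad\text{for all }y.$$

Then the number of collisions of a billiard trajectory outside them is bounded in terms of $k$ and $C$.

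Near the zigzag, our obstacles are regions below concave graphs of slope $o(1)$. Extend these graphs linearly. Within one group the normals are then within $o(1)$ of fixed, linearly independent vectors. A single direction enters all the obstacles at an angle bounded below, so the hypothesis holds. This gives (b). ∎

We call these trajectories *typical*. On them, lines are straight to accuracy $\mu=\tau^4/\sigma$ over times $O(\tau)$.

We apply (d) mostly through Hoeffding's inequality. Take a function of $r$ consecutive ideal rods with values in $[0,1]$. Its average over $m$ consecutive positions is within $(r/m)^{1/2}\log N$ of its mean. This applies at every time of the straight motion, because the ideal gas seen from a fixed label is stationary.

### B. Local rigidity

Fix an integer time and a *block* of $\tau$ labels. Divide the block into *cells* of $\delta\tau/2$ labels, where $\delta=\tau^{-1/20}$. The *box* of the block extends $\tau\log^4N$ in label and $2\tau$ in time on each side.

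**Lemma 2.** *On typical trajectories the following holds for every block and all numbers $\xi_p$ attached to the lines. Put $m^2=\tau^{-1}\sum_{\rm box}\xi_p^2$ and $e^2=\sum_{\rm box}F_c(\xi)^2$. There is a vector $\xi^0$, equal to a zero mode on each cell, with*

$$\sum_{\rm block}(\xi_p-\xi_p^0)^2\le\nu\tau m^2+\tau^3e^2 .$$

*Proof.* By homogeneity we may assume $m\le1$ and $e\le1/\tau$. We must then show that the left side is at most $\nu\tau$.

Probabilities below refer to the straight lines of the ideal gas. The events do not depend on $\xi$, and they transfer by Lemma 1(d). Put $\ell=\log^3N$. At most $\ell$ lines come within unit distance of a given line in unit time. In particular, true and straight labels differ by at most $\ell$.

*Step 1: $|\xi_p|\lesssim1$ for all lines within $\tau\log^2N$ labels of the block.*

By symmetry take $v_p\le0$. Call *probes* the lines of the same family with velocity in $[1,2]$, and condition on all other lines. Probes cross $p$ at the times of a Poisson process with rate bounded below. Each crossing lowers the label of $p$ by one.

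Call a label *good* at a given time if the lines of the other family within $4\ell$ labels have velocities differing from one another, and from $v_p$, by at least $\ell^{-4}$. A label is good with probability $1-o(1)$. Hence at least half of any $\ell^9$ consecutive labels are good.

Make an attempt every $\ell^{20}$ time units. Given the earlier attempts, the label of $p$ is a constant minus a Poisson variable with mean at least of order $\ell^{20}$. It is therefore good with probability bounded below. With probability bounded below, a probe $q$ then crosses $p$ within unit time. Equation (5) for this collision gives

$$|\xi_p|\lesssim|\xi_q|+|\xi_r|+|\xi_{r'}|+e .$$

Thus $\gtrsim\tau$ attempts succeed, and each probe serves once. In a time $t$, the label of any line advances by $vt+O(\ell\sqrt{1+t})$. Since $|v_r-v_p|\ge\ell^{-4}$, each transverse line serves $\lesssim1$ times. Averaging over the successes gives $|\xi_p|\lesssim m+e$.

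*Step 2: on a cell, $\xi$ is nearly a function of the velocity.*

Call two lines of one family *close* if their velocities differ by between $\delta$ and $3\delta$. Call them *linked* if they form one pair of a collision in the box whose other pair has velocity difference at least $\delta^{1/2}/2$. By (5) and Step 1, a linked close pair has $|\xi_p-\xi_q|\lesssim\delta^{1/2}$.

A close pair that crosses is linked unless two lines of the other family, within $3\ell$ labels, have velocities within $\delta^{1/2}$. With $\varepsilon=\delta^{1/10}$, this has probability $\lesssim\varepsilon$. Close pairs cross at rate $O(\delta^2)$ per label. By Hoeffding's inequality, $\lesssim\varepsilon\delta^2\tau^2$ of the close pairs from the block that cross within time $\pm\tau$ are unlinked.

Divide the velocities $|v|\le V=\log\log N$ into bins of width $\delta$. Each bin contains at least $N^{-o(1)}\delta^2\tau$ lines of each cell and family. For $v$ in a bin, let $\phi(v)$ be the mean of $\xi$ over the lines of that cell and family lying two bins higher. Set $\phi=0$ for $|v|>V$.

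All pairs used in these means are close and cross within time $\pm\tau$. Therefore

$$\sum_{{\rm block},\ |v_p|\le V}\big(\xi_p-\phi(v_p)\big)^2\le N^{o(1)}\varepsilon\tau. \tag{6}$$

*Step 3: the function is affine.*

Put $\eta=\varepsilon^{1/4}$. Consider neighboring disks whose normal pair approaches with relative speed at least $\eta$ and meets after a time between $\eta$ and $2\eta$. Require all other gaps adjacent to their four rods to exceed one. Such disks do collide with these four lines.

For each choice of four bins consistent with the condition on the speed, the configuration has probability at least a constant times $\eta^2$ times the Gaussian weight of the bins. By Hoeffding's inequality it occurs with at least half that frequency in every cell.

Insert (6) into (5) for these collisions. Let $\phi_1$ and $\phi_2$ be the functions for the normal and transverse families, and let $v_1,\dots,v_4$ be independent Gaussians. We find that the average over cells of

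$$\mathbb E\Big[(v_1-v_2)\big(\phi_2(v_3)-\phi_2(v_4)\big)-(v_3-v_4)\big(\phi_1(v_1)-\phi_1(v_2)\big)\Big]^2$$

is at most $N^{o(1)}\varepsilon/\eta^2+\nu$. Here the excluded velocities and the widths of the bins contribute only $\nu$, because $|\phi|\lesssim1$.

Write $\phi_i=\gamma_i+\theta_iv+\phi_i^\perp$, with $\phi_i^\perp$ orthogonal to $1$ and $v$. The expectation equals

$$4\big[\mathbb E(\phi_1^\perp)^2+\mathbb E(\phi_2^\perp)^2+(\theta_1-\theta_2)^2\big].$$

So $\phi$ is within $\nu$ of a zero mode in mean square. The bin populations are at most twice their means, and lines with $|v|>V$ make up a fraction $\nu$ of the block. Together with (6), this proves the lemma. ∎

### C. The long-wave equation

Let $h_0$ be a smooth step function, equal to $0$ below $-1$ and to $1$ above $1$, with $h_0(-y)=1-h_0(y)$. For a line $p$ with label $j$, define

$$Mx_p=j-1+\sum_q\Big[h_0\Big(\frac{z_p-z_q}{\tau}\Big)-\mathbf 1(q\text{ precedes }p)\Big], \tag{7}$$

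where the sum runs over its family. By Lemma 1,

$$|Mx_p-j|\lesssim\tau^{1/2},\qquad |dx_p/ds-v_p|\lesssim\tau^{-1/2}.$$

At a collision, $Mx_p$ jumps by $\lesssim1/\sigma$.

From now on, $Jf$ is the vector $u\pm w+\theta v_p$ evaluated at $(x_p,s)$. For smooth $f$ it differs from (3) by $o(1)$. Write

$$|\!|\!|\xi|\!|\!|^2=\int\|\xi\|^2ds,\qquad E=\frac{M}{2N}\,\mathcal E .$$

The first term of $E$ is $|\!|\!|\partial_s\xi|\!|\!|^2$. Averaging $[(\partial_s+v\partial_x)(u\pm w+\theta v)]^2$ over Gaussian $v$ and both signs gives

$$W(f)=\iint\big[(u_s+\theta_x)^2+(\theta_s+u_x)^2+2\theta_x^2+w_s^2+w_x^2\big]\,dx\,ds. \tag{8}$$

We use the letters $E$ and $W$ also for the associated bilinear forms.

**Lemma 3.** *For smooth $\varphi$ with compact support in time, there is an admissible field $\hat\varphi$ such that, uniformly,*

$$\hat\varphi=J\varphi+o(1),\qquad\partial_s\hat\varphi=J\varphi_s+vJ\varphi_x+o(1).$$

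*The collision term of $E(\hat\varphi)$ tends to zero.*

*Proof.* On the four lines of a collision, $J\varphi$ differs from a zero mode by $\lesssim\tau/N$. Hence it violates the reflection rule by $\lesssim\tau/(N\sigma)$.

On each unit time interval, subtract these violations, transported by the exact reflections. Then add back their total, transported in the same way and multiplied by a function rising linearly from $0$ to $1$. The result is admissible.

By Lemma 1(b), the correction and its $t$-derivative are $\lesssim\tau^2/(N\sigma)$. Finally $|F_c(\hat\varphi)|\lesssim\tau/N$, so Lemma 1(c) bounds the collision term by $\lesssim\tau^2/\sigma$. ∎

**Lemma 4.** *Let $\xi$ be admissible, vanish for $|s|\ge S$, and have bounded energy $E(\xi)$. Then there are fields $f$, bounded in $H^1$, with $|\!|\!|\xi-Jf|\!|\!|\to0$. Moreover, for every smooth $\varphi$,*

$$E(\hat\varphi,\xi)-W(\varphi,f)\to0 .$$

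*Proof.* Put $R=\min(\sigma,N)/\tau^{C_1}$ with $C_1$ large, and $\rho=R/M$. Since $0<\alpha<2$, for small $\kappa$ we have

$$\tau^C\sqrt\sigma\le\nu R,\qquad\tau^CR\le\nu\sigma \tag{9}$$

for all exponents $C$ occurring below.

Let $\mathcal V$ be the space of continuous, piecewise bilinear fields on a grid of mesh $\rho$ that vanish for $|s|\ge S$. Choose $f\in\mathcal V$ to minimize $|\!|\!|\xi-Jf|\!|\!|$, and put

$$\zeta=\xi-Jf,\qquad Z=1+\|\nabla f\|_2+|\!|\!|\zeta|\!|\!|/\rho .$$

We show that $Z$ is bounded. All remainders below are measured in space-time $L^2$.

*Rigidity.* At a collision, $Jf$ differs from a zero mode by $\lesssim\tau|\nabla f|/N$. Here $|\nabla f|$ is the maximum over adjacent grid squares, which has a comparable $L^2$ norm. Consequently the jumps of $\zeta$ are

$$\lesssim\sigma^{-1}\big(|\zeta|+\tau|\nabla f|/N\big). \tag{10}$$

Between collisions, $|\!|\!|\partial_s\zeta|\!|\!|\lesssim Z$. The variation of $\zeta$ along lines over a time $4\tau$ therefore has norm $\lesssim\tau^CZ/N$. Also $\sum_cF_c(\xi)^2\lesssim\sigma$, by (2).

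Apply Lemma 2 to the values of $\zeta$ at each integer time, and sum over blocks and times. This gives a field $y$, constant on each cell and unit time interval, with

$$|\!|\!|\zeta-Jy|\!|\!|\le\nu|\!|\!|\zeta|\!|\!|+\tau^C\sqrt\sigma\,Z/N\le\nu\rho Z. \tag{11}$$

Replacing labels by $Mx_p$ affects only a fraction $\nu$ of each cell.

*Moments.* For each family and each polynomial $h$, define

$$m_h[\zeta](x,s)=M^{-1}\sum_pb_0(x-x_p)\,h(v_p)\,\zeta_p ,$$

where $b_0$ is a smooth bump of integral one and width $\tau^{3/4}/M$. By Lemma 1(d) and the Cauchy–Schwarz inequality, $m_h$ is a bounded map into $L^2$. The moments of $Jy$ and of $\partial_sJf$ equal their Gaussian values up to a relative error $\nu$.

Differentiation gives

$$\partial_sm_h[\zeta]+\partial_xm_h[\dot x\,\zeta]=m_h[\partial_s\xi]-m_h[\partial_sJf]+\text{jumps},$$

where $\dot x=dx_p/ds$. By (10), the jumps accumulated in unit time have norm $\lesssim\tau^C\rho Z/\sigma$. Spread evenly over that time, they form a source of norm $\lesssim\tau^CRZ/\sigma\le\nu Z$. What remains is the $s$-derivative of a term $O(\nu\rho Z)$.

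Take $h=1,v,v^2$ and use (11). With $\gamma=u\pm w$ and

$$Lf=(\gamma_s+\theta_x,\ \theta_s+\gamma_x,\ \gamma_s+3\theta_x),$$

we obtain

$$L(f+y)=b+O(\nu Z)+\operatorname{div}O(\nu\rho Z),\qquad b=\big(m_h[\partial_s\xi]\big)_h=O(1). \tag{12}$$

*Absorption.* The symbol of $L$ is injective at every nonzero frequency. Split the Fourier transform at frequency $1/\rho$. Then (12) gives $f+y=g_1+g_2$, with

$$\|\nabla g_1\|_2+\|g_2\|_2/\rho\le C(1+\nu Z).$$

The choice of $f$ makes $\zeta$ orthogonal to $J\mathcal V$. By (11), $f$ is therefore within $\nu\rho Z$ of the $L^2$ projection of $f+y$ onto $\mathcal V$.

Now use Poincaré's inequality on grid patches, and the inequality $\|\nabla g\|_2\le C\|g\|_2/\rho$ on $\mathcal V$. Patches meeting $|s|=S$ cause no difficulty, since $f+y$ vanishes beyond them. We get

$$\|\nabla f\|_2+\|y\|_2/\rho\le C(1+\nu Z).$$

Hence $Z\le C(1+\nu Z)$, so $Z$ is bounded and $|\!|\!|\zeta|\!|\!|=O(\rho)$.

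Equation (12) now gives $b-Lf\to0$ in the sense of distributions. By Lemma 3, $E(\hat\varphi,\xi)$ is, up to $o(1)$, a pairing of $\nabla\varphi$ with $b$. The same pairing with $Lf$ is $W(\varphi,f)$. ∎

### D. Proof of the theorem in case [A1]

Take any sequence of typical trajectories, and unstable fields $\xi$ with $\|\xi(s)\|\le1$. The quantity $\langle\xi,\partial_s\xi\rangle$ is nonnegative and increases by the energy. Hence, for $s'<s$,

$$\|\xi(s')\|\le1,\qquad E_{(-\infty,s']}(\xi)\le\langle\xi,\partial_s\xi\rangle(s')\le\frac1{2(s-s')}. \tag{13}$$

Apply Lemma 4 to $\xi$ multiplied by cutoffs in time. A subsequence converges to a field $f$ on $(-\infty,s)$ with $\|f(s')\|_2\le1$. Since $E(\hat\varphi,\xi)=0$ for every test field, $f$ solves the Euler–Lagrange equations of (8):

$$w_{ss}+w_{xx}=0,\qquad u_{ss}+u_{xx}+2\theta_{xs}=0,\qquad\theta_{ss}+3\theta_{xx}+2u_{xs}=0. \tag{14}$$

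For waves growing as $e^{\omega ks}$, the first equation gives $\omega=\pm1$. The other two give

$$(\omega^2-1)(\omega^2-3)+4\omega^2=\omega^4+3=0 .$$

Substitution shows that (4) generates the solutions with $\omega=c(1\pm i)$. The solutions that stay bounded in the past are thus exactly those of $f_s=Gf$.

The convergence holds at each time $s'<s$. Indeed, $f$ is smooth there, and locally $\xi-\hat f$ is admissible with bounded energy. Its norm is therefore equicontinuous in time.

It remains to identify the final value. Let $\varphi$ be smooth and vanish in the distant past. The variational property of $B$ and Lemma 3 bound $\langle\hat\varphi,MB\hat\varphi\rangle$. Since $\partial_s\xi=MB\xi$ with $B\ge0$, the Cauchy–Schwarz inequality and (13) give

$$\Big|\frac{d}{ds'}\langle\hat\varphi,\xi\rangle\Big|\le C+C(s-s')^{-1/2}.$$

This bound is integrable. Thus $f(s')=e^{(s'-s)G}f_*$, where $f_*$ is the weak limit of $J^*\xi(s)$. In particular,

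$$\|\xi(0)-J_0e^{-sG}f_*\|\to0 .$$

The sequence was arbitrary, and $\|e^{-sG}(1-\Pi_K)\|\to0$ as $K\to\infty$. This proves (i).

The maps $J_t\Pi_K$ are asymptotically isometric, so (i) gives convergence of the singular values. The operator $G$ is a direct sum of multiples of two fixed diagonalizable blocks. This proves (ii).

Finally, $D_t=\sum_{i\le m}\log a_i(t)$ is nonnegative. It is superadditive, because $e^{-D_t}$ is the norm of the $m$-th exterior power of $A_t^{-1}$. By Kingman's theorem, $\sum_{i\le m}\lambda_i$ is at least the conditional expectation of $D_t/t$ given the invariant events. Taking $t=st_0$ with $s$ large and using (ii) proves (iii). ∎

## IV. Quasi-one-dimensional systems with a hard-wall boundary condition

In this section $1<\alpha<2$. We describe the changes needed in the preceding proof.

### A. The case of side walls

Let $X_j$ be the longitudinal displacement of disk $j$ from the zigzag, and $Y_j$ its inward displacement from its own wall. Put

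$$z_{2j-1}=(X_j-Y_j)/\sqrt2,\qquad z_{2j}=(X_j+Y_j)/\sqrt2 .$$

These form a single family of $M=2N$ rods. A wall collision exchanges rods $2j-1$ and $2j$ exactly. A collision of two disks has normal pair $(2j,2j+1)$ and transverse pair $(2j-1,2j+2)$, and (5) still holds.

The zero modes are $u+\theta v$, so there is no field $w$. With $P=1/\sqrt2$ the mean gap is one, and again $t_0=M$.

*Lemma 1.* The ordinates now form a chain with symmetric kernel

$$\mathcal K=\exp\big[-P\big(\sqrt{\sigma^2-(y-y')^2}-\sigma/\sqrt2\big)\big].$$

Its operator norm is bounded below, and its Hilbert–Schmidt norm is $O(\sigma)$. Let $\mathcal K'$ be its restriction to pairs farther than $\log^2N$ from the zigzag. Such a pair occurs at a given place with probability

$$\frac{\operatorname{tr}(\mathcal K'\mathcal K^{N-1})}{\operatorname{tr}\mathcal K^N}\le\frac{\|\mathcal K'\|_{HS}\|\mathcal K\|_{HS}}{\|\mathcal K\|^2}.$$

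This is smaller than every power of $1/N$. Conditioning on the ordinates outside a window then gives the comparison with the ideal gas, now with a constant factor. The rest of the proof is unchanged.

Since $N^2(\tau\mu)^2\ll1$ by a power of $N$, we may add a further typical property. At no integer time do two lines agree within $\tau\mu$ in both position and velocity. Consequently, two straight lines that do not cross during a slightly enlarged time interval have the same order in the true dynamics.

Only every second crossing is now a collision of two disks. This requires new arguments for Steps 1 and 2 of Lemma 2.

*Step 1.* Put $d=\ell^{-10}$ and divide time into intervals of length $10d$. Condition on all lines except the probes. Call an interval *calm* if, during it and the two adjacent intervals, the non-probes within distance $d$ of $p$ have velocities within $\ell^{-2}$ of $v_p$ and do not cross one another. At most $\ell$ lines come near $p$ in unit time, so most intervals are calm.

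In a calm interval, the segment of length $d$ to the left of $p$ contains a piece of length $d/4\ell$ that stays free of non-probes. Let $c_1,\dots,c_k=p$ be the non-probes from this piece up to $p$.

With probability $\gtrsim1$, independently for separated intervals, exactly six probes pass, in two successive groups of the following kind. A leader $q$ with velocity above $1.8$ overtakes a probe $c_0$ inside the free piece. A third probe is behind them in the same piece. Both overtaken and trailing probes have velocity below $1.2$.

The leader crosses $c_0,c_1,\dots,c_{k-1}$ at consecutive labels, and each group lowers the labels of $c_1,\dots,c_k$ by three. So the crossing with $c_i$ is a collision of two disks for one of the two groups. Its transverse pair is $(r,c_{i+1})$, where $r$ is a slower probe or an earlier $c_j$. By (5),

$$\xi_{c_{i+1}}=\xi_r+\beta_i(\xi_{c_i}-\xi_q)+O(e),\qquad\beta_i=\frac{v_r-v_{c_{i+1}}}{v_q-v_{c_i}} .$$

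Here $|\beta_0|\lesssim1$. For $i\ge1$, we have $|\beta_i|\le1$ if $r$ is a probe, and $|\beta_i|\le3\ell^{-2}$ otherwise. Since $k\le\ell$, induction gives $|\xi_p|\lesssim e+\sum|\xi_q|$, with the sum over the six probes.

This happens $\gtrsim\tau$ times, with distinct probes. Averaging gives $|\xi_p|\lesssim m+e$, as before.

*Step 2.* The separation of a crossing close pair lies between $\varepsilon$ and $2\varepsilon$ for a time of order $\varepsilon/\delta$. Divide that time into intervals of length $10\varepsilon$. The expected fraction of intervals in which a non-probe enters or touches the strip between the two lines is $\lesssim\varepsilon$. Except with probability $\lesssim\varepsilon$, half of the intervals are therefore free.

In a free interval, with probability $\gtrsim\varepsilon^5$, five probes pass in the following order:

1. two that cross inside the strip with relative speed at least $1/2$;
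2. a single probe;
3. two more like the first two.

The two crossings occur at labels of opposite parity. One of them is a collision of two disks whose transverse pair is the given close pair.

There are of order $\varepsilon^{-10}$ intervals, so the pair is unlinked with probability $\lesssim\varepsilon$. This event depends on $\lesssim1/\delta$ rods, and Hoeffding's inequality applies as before.

Step 3 holds with $\phi_1=\phi_2$. Sections III C and III D hold with $w=0$. This proves the theorem for [A2].

### B. The case of end walls

With periodic $y$, a collision with the left wall maps $(z_1^+,z_1^-)$ to $(-z_1^-,-z_1^+)$. It acts in the same way on velocities and displacements.

Add the mirror image $(-z,-v,-\xi)$ of each line to the opposite family, and do likewise at the right wall. We obtain rings of $2M$ lines, on which wall collisions are exact crossings. The mirror symmetry makes $u$ odd and $w,\theta$ even about each wall. These are the boundary conditions of Sec. II.

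The vectors joining neighbors are now independent, and Lemmas 1 and 3 hold as before. Lemma 2 applies to blocks more than $\tau^2$ labels from the walls.

In the remaining *wall zones* we set $y=0$ in (11). We must show that the part of $\zeta$ in these zones has norm at most $\nu\rho Z$. Since $\alpha>1$, the mesh $\rho$ is of order $\tau^{-C_1}$, and the total drift of each velocity is $\lesssim\tau N/\sigma$.

Put $v_*=\tau^{-2C_1-4}$. By stationarity and Markov's inequality, the zones contain a line slower than $v_*$ during at most a fraction $\tau^3v_*$ of the time, with probability tending to one.

For the faster lines, use (7) with $\tau$ replaced by $v_*^{-3}$. This shows that each such line spends a time $\lesssim\tau^{C'}$ in the zones, for a fixed $C'$.

The bounds on $\partial_s\zeta$ and on the jumps (10) give

$$\frac1{2N}\sum_p\sup_s\zeta_p^2\lesssim Z^2 .$$

The squared norm of $\zeta$ in the zones is therefore

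$$\lesssim Z^2\big(\tau^3v_*+\tau^{C'}/N\big)\le(\nu\rho Z)^2 .$$

Lemma 4 and Sec. III D now apply on the doubled ring, within the given symmetry class. This proves the theorem for [A3].

### C. The case of hard walls in both directions

In the coordinates of Sec. IV A, the left wall maps $(z_1,z_2)$ to $(-z_2,-z_1)$. Adding the mirror images gives one ring of $2M$ lines, with $u$ odd and $\theta$ even.

The chain of ordinates is now open. Let $\psi$ be the positive normalized eigenfunction of $\mathcal K$. The partition function is at least $\|\mathcal K\|^{N-1}/\|\psi\|_\infty^2$, and $\|\psi\|_\infty=O(\sqrt\sigma)$. The tail estimate of Sec. IV A thus loses only a power of $\sigma$.

The bulk is treated as in Sec. IV A, and the wall zones as in Sec. IV B. This completes the proof of the theorem. ∎

## V. Conclusion and remarks

The spectrum of $G$ gives Table I. Since $c$ is irrational, transverse and oscillating steps never coincide, so the multiplicities are exact. The constant fields account for the zero exponents, and part (iii) shows that there are no others, with probability tending to one.

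**Table I.** The $n$-th steps, $n=1,2,\dots$. Here $\mathcal T_0=t_0/c$, and the zero exponents are counted in the full spectrum.

| | [A1] | [A2] | [A3] | [A4] |
|---|---|---|---|---|
| Zero exponents | 6 | 4 | 4 | 2 |
| Wavelength | $L_x/n$ | $L_x/n$ | $2L_x/n$ | $2L_x/n$ |
| Transverse step: points | 2 | none | 1 | none |
| Transverse step: height | $2\pi n/t_0$ | – | $\pi n/t_0$ | – |
| Oscillating step: points | 4 | 4 | 2 | 2 |
| Oscillating step: height | $2\pi nc/t_0$ | $2\pi nc/t_0$ | $\pi nc/t_0$ | $\pi nc/t_0$ |
| Oscillating step: period | $\mathcal T_0/n$ | $\mathcal T_0/n$ | $2\mathcal T_0/n$ | $2\mathcal T_0/n$ |

The transverse and oscillating modes have, respectively, the limiting forms

$$\delta q_{yj}\propto e^{kt/t_0}\cos(kj/N+\beta),$$

$$\delta q_{yj}\propto v_{yj}\,e^{ckt/t_0}\cos(kj/N+\beta)\cos(ckt/t_0+\beta').$$

Up to normalization, these are the forms conjectured in Eqs. (3)–(6) of Ref. [2]. The multiplicities, wavelengths and period ratios agree with the table of that paper. We obtain two further relations in this regime. The exponent of each oscillating mode equals its angular frequency, and it is $3^{1/4}/\sqrt2$ times the transverse exponent of the same wavelength.

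The result has three limitations.

1. It concerns special widths and densities approaching close packing, not the fixed densities simulated in Ref. [2]. The constants need not be the same there.
2. With hard walls we have not covered $\alpha\le1$.
3. The steps are established with $N\to\infty$ taken before $t/t_0\to\infty$, as in Sinai's construction of the limiting spectrum [12]. For the opposite order we have proved only the lower bound (iii). A matching upper bound would require control of very rare events that could exchange slow and fast directions.
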